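\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\bo}{{\rm O}}
\newcommand{\so}{{\rm o}}
\newcommand{\lune}[2]{\mathbb{L}^{#1}_{#2}}

\begin{document}

\title{P\'olya's conjecture on spherical $n$-lunes: the critical angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which lunes in $\Se^n$ satisfy P\'olya's conjecture, for every $n\geq2$ and every opening angle in $(0,2\pi]$. In the Dirichlet case they are those with angle at most $\pi/a_n$, where $a_n$ is the smallest positive solution of an explicit finite system of algebraic inequalities. The first eigenvalue determines $a_n$ if and only if $n\leq15$. We find the expansion of $a_n$ for large $n$ up to and including the constant term, the leading term being $\alpha n$ with $\alpha\approx0.12404$. In the Neumann case all lunes satisfy the conjecture. We also obtain two-term eigenvalue asymptotics for every angle, and show that the Dirichlet inequality can fail infinitely often only for the angles $\pi$ and $2\pi$.
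\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let $\Se^n\subset\R^{n+1}$ be the unit sphere of dimension $n\geq2$. The $n$-lune with opening angle $\theta\in(0,2\pi]$ is the open set
\[
\lune{n}{\theta}=\left\{(w,r\cos\varphi,r\sin\varphi):\ w\in\R^{n-1},\ |w|<1,\ r=\sqrt{1-|w|^2},\ 0<\varphi<\theta\right\}.
\]
It is a hemisphere when $\theta=\pi$, and a sphere slit along a meridian when $\theta=2\pi$. Throughout the paper we write
\[
a=\pi/\theta,
\]
and we call the lune dihedral if $a$ is an integer. Let
\[
0<\lambda_1\leq\lambda_2\leq\dots\qquad\mbox{and}\qquad 0=\mu_0<\mu_1\leq\dots
\]
be the Dirichlet and Neumann eigenvalues of the Laplace--Beltrami operator on $\lune{n}{\theta}$, with form domains $H^1_0$ and $H^1$, respectively. The leading term in Weyl's law for both sequences is
\[
P_k=\frac{4\pi^2k^{2/n}}{(\omega_n|\lune{n}{\theta}|)^{2/n}}=(n!\,a\,k)^{2/n},
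\]
where $\omega_n$ is the volume of the unit ball of $\R^n$. We ask for which $n$ and $\theta$ one has
\begin{equation}\label{polya}
\mu_k\leq P_k\leq\lambda_k\qquad\mbox{for all }k\geq1.
\end{equation}
P\'olya conjectured the corresponding inequalities for Euclidean domains~\cite{P1,P2}. On curved manifolds they may fail, and the problem is then to locate the transition within a given family of domains.

For hemispheres the answer is known. The Neumann inequality holds in every dimension and the Dirichlet inequality only in dimension two~\cite{BB,BLPS,FMS}. By tiling, the positive results pass to dihedral lunes. The Dirichlet problem on lunes of higher dimension was studied by Freitas and Salavessa in~\cite{FS1}, which is our starting point. Their Theorem~D states that, for an integer $p$, the lune $\lune{n}{\pi/p}$ with $3\leq n\leq8$ satisfies~\eqref{polya} exactly when $p\geq2$. For $n\geq9$ it states that~\eqref{polya}
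\begin{equation}\label{FSrange}
\mbox{holds if }\ p\geq n-1,\qquad\mbox{and fails if }\ p<\frac{\sqrt{1+4e^{-2}}-1}{2}\,n\approx0.120754\,n.
\end{equation}
They also computed the optimal integer $p$ for $n\leq50$, and observed that on $\lune{24}{\pi/4}$ the conjecture fails although it holds for $\lambda_1$. Their results leave open the range between the two bounds in~\eqref{FSrange} when $n>50$, and the case of lunes which are not dihedral.

Our main result settles the question for all angles and all dimensions.

\begin{thmx}[The critical angle]\label{thmA}
Let $n\geq2$ and $\theta\in(0,2\pi]$. The following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The Dirichlet eigenvalues of $\lune{n}{\theta}$ satisfy $\lambda_k\geq P_k$ for all $k\geq1$.
\item For every integer $l$ with $0\leq l\leq(n-1)/5$,
\begin{equation}\label{system}
\big[(a+l)(a+l+n-1)\big]^{n/2}\geq n\,a\,(l+1)(l+2)\cdots(l+n-1).
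\end{equation}
\item $\theta\leq\theta_n:=\pi/a_n$, where $a_n$ is the smallest positive solution of the system in {\rm (ii)}.
\end{enumerate}
If $\theta<\theta_n$ then $\lambda_k>P_k$ for all $k$, while if $\theta=\theta_n$ equality holds for some $k$. Moreover, let $b_n$ be the positive root of
\begin{equation}\label{bn}
b^{\,n-2}(b+n-1)^n=(n!)^2,
\end{equation}
so that $\lambda_1\geq P_1$ if and only if $a\geq b_n$. Then $a_n=b_n$ for $n\leq15$, and $a_n>b_n$ for $n\geq16$.
\end{thmx}

\begin{remark}
For instance, $a_2=1$, $a_3=1.1508\ldots$ and $a_4=1.2987\ldots$, so that $\theta_3\approx156.4^\circ$ and $\theta_4\approx138.6^\circ$. The values for $5\leq n\leq15$ are in Table~\ref{tab1}. In every dimension, the dihedral lune $\lune{n}{\pi/p}$ satisfies the conjecture if and only if $p\geq\lceil a_n\rceil$.
\end{remark}

To describe $a_n$ for large $n$, define for $s\geq0$
\begin{equation}\label{HIf}
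H(s)=(1+s)\log(1+s)-s\log s,\quad I(s)=e^{H(s)-1},\quad f(s)=\sqrt{I(s)^2+\tfrac14}-\tfrac12-s,
\end{equation}
with $H(0)=0$. The constant in~\eqref{FSrange} is $f(0)$. The optimal constant turns out to be the maximum of $f$.

\begin{thmx}[The critical angle in large dimensions]\label{thmB}
The function $f$ attains its maximum $\alpha\approx0.12404$ at a single point $\beta\approx0.02100$. For all $n\geq3$,
\begin{equation}\label{explicit}
\alpha n<a_n<\alpha n+\log n,
\end{equation}
and as $n\to\infty$,
\[
a_n=\alpha n+\kappa\log n+\eta+\bo\left(\frac{\log^2n}{n}\right),
\]
where
\[
\kappa=\frac{1}{\log(1+1/\beta)}\approx0.2575,\qquad \eta=\frac12-\alpha+\kappa\log\frac{\alpha}{I(\beta)}\approx0.0697.
\]
Every order $k$ for which $\lambda_k=P_k$ on $\lune{n}{\theta_n}$ satisfies $\log k=H(\beta)n+\bo(\log n)$, where $H(\beta)\approx0.102$.
\end{thmx}

\begin{remark}
Freitas and Salavessa have recently studied the same problem for geodesic balls in $\Se^n$~\cite{FS2}. They find the limit of the critical radius as $n\to\infty$, and, with the aid of interval arithmetic, the exact range of radii for $n\leq15$. Two features of Theorems~\ref{thmA} and~\ref{thmB} already appear in their setting: the first eigenvalue is decisive precisely up to dimension $15$, and the limit is governed by eigenfunctions whose degree grows with $n$. For the corresponding characterisation on cylindrical strips, see~\cite{FW}.
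\end{remark}

There is no transition in the Neumann case, even among non-convex lunes.

\begin{thmx}[The Neumann problem]\label{thmC}
For all $n\geq2$, $\theta\in(0,2\pi]$ and $k\geq1$ we have $\mu_k\leq P_k$. The inequality is strict if $n\geq3$.
\end{thmx}

We next consider large orders in a fixed dimension. Given $k$, let $k_-$ and $k_+$ be the smallest and the largest $j$ with $\lambda_j=\lambda_k$, and set $\tau_k=(k-k_-+1)/(k_+-k_-+1)\in(0,1]$.

\begin{thmx}[Two-term asymptotics for all angles]\label{thmD}
If $\theta=q\pi/p$ with $p,q$ coprime positive integers, then as $k\to\infty$
\[
\lambda_k=P_k+\frac{p+1-2\tau_k}{q}\sqrt{P_k}+\bo(1),\qquad
\mu_{k-1}=P_k-\frac{p-1+2\tau_k}{q}\sqrt{P_k}+\bo(1).
\]
If $\theta/\pi$ is irrational, then $\lambda_k=P_k+a\sqrt{P_k}+\so(k^{1/n})$ and $\mu_{k-1}=P_k-a\sqrt{P_k}+\so(k^{1/n})$.
\end{thmx}

The Dirichlet formula for $q=1$, with remainder $\so(k^{1/n})$, is~\cite[Theorem~B]{FS1}. The irrational case goes back to Gromes~\cite{G} for $n=2$, and was derived in~\cite{FS1} from the billiard flow for $\theta<\pi$. Theorem~\ref{thmD} allows us to complete~\cite[Corollary~C]{FS1}.

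\begin{corx}[Large orders]\label{corE}
The inequality $\lambda_k\geq P_k$ fails for infinitely many $k$ if and only if $\theta=2\pi$, or $\theta=\pi$ and $n\geq3$.
\end{corx}

The main step in the proof of Theorem~\ref{thmA} is to show that, once $\lambda_1\geq P_1$, the conjecture can fail only below the first eigenvalue of the second angular mode. For this we bound the counting function by a product of $n$ linear factors, which is exact at $\lambda_1$ and agrees with the Weyl term to two orders at infinity. A rule of signs shows that this bound meets the Weyl term at most twice, so it suffices to compare the two at a single point. The only numerical input is a short list of values of elementary functions, all of which are displayed.

Section~\ref{sec2} describes the spectrum and contains the proof of Theorem~\ref{thmC}. Theorems~\ref{thmA} and~\ref{thmB} are proved in Sections~\ref{sec3} and~\ref{sec4}, and Theorem~\ref{thmD} and its corollary in Section~\ref{sec5}. The estimates involving $b_n$ are collected in Appendix~\ref{app}.

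\section{Dirichlet and Neumann eigenvalues of $\lune{n}{\theta}$}\label{sec2}

\subsection{Background and notation}
From now on $m=n-1$. For integers $l\geq0$ and real $x\geq0$ we write
\[
d_l=\binom{l+n-2}{n-2},\qquad S(x)=\frac{(x+1)(x+2)\cdots(x+m)}{m!},\qquad W(x)=\frac{[x(x+m)]^{n/2}}{n!}.
\]
Thus $d_l$ is the dimension of the space of homogeneous polynomials of degree $l$ on $\R^{n-1}$, and $d_0+\dots+d_l=S(l)$.

The spectrum of a lune of arbitrary angle is known, see~\cite{G} for $n=2$ and~\cite[Section~2]{D} in general. We include a short proof.

\begin{proposition}\label{spectrum}
The Dirichlet eigenvalues of $\lune{n}{\theta}$ are the numbers $\nu(\nu+m)$ with $\nu=ja+l$, where $j\geq1$ and $l\geq0$ are integers and each pair $(j,l)$ is counted $d_l$ times. The Neumann eigenvalues are given in the same way, with $j\geq0$.
\end{proposition}

\begin{proof}
Let $e_j=r^{ja}\sin(ja\varphi)$, $j\geq1$, in the Dirichlet case, and $e_j=r^{ja}\cos(ja\varphi)$, $j\geq0$, in the Neumann case. These are harmonic functions of the last two Euclidean variables. If $Q(w)$ is a homogeneous polynomial of degree $l$, then $e_jQ$ is homogeneous of degree $\nu=ja+l$, and hence on the lune
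\begin{equation}\label{triang}
-\Delta_{\Se^n}(e_jQ)=\nu(\nu+m)\,e_jQ-e_j\,\Delta_wQ.
\end{equation}
The function $e_jQ$ satisfies the boundary condition at $\varphi=0,\theta$. It is smooth if $j=0$. If $j\geq1$ it vanishes at $r=0$ and its gradient is $\bo(r^{ja-1})$, which is square integrable. It thus lies in the form domain. The edge $r=0$ has codimension two, so functions vanishing near it are dense in the form domain. Green's formula then shows that $e_jQ$ is in the domain of the operator.

Let $X_{j,l}$ be the space of all $e_jQ$ with $Q$ a polynomial of degree at most $l$, and let $X_{j,-1}=\{0\}$. By~\eqref{triang} these spaces are invariant, and the operator acts on $X_{j,l}/X_{j,l-1}$ as multiplication by $\nu(\nu+m)$. As it is symmetric, it acts in the same way on the orthogonal complement of $X_{j,l-1}$ in $X_{j,l}$, which has dimension $d_l$. Finally, the volume element is $dw\,d\varphi$, so these eigenfunctions are complete by Fourier expansion in $\varphi$ and the density of polynomials in $L^2(\{|w|<1\},r^{2ja}dw)$.
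\end{proof}

Let $N(\nu)$ be the number of Dirichlet eigenvalues not exceeding $\nu(\nu+m)$. Then $\lambda_k\geq P_k$ for all $k$ if and only if
\begin{equation}\label{count}
aN(\nu)\leq W(\nu)\qquad\mbox{for all }\nu>0,
\end{equation}
and likewise with strict inequalities. By Proposition~\ref{spectrum}, $N$ vanishes on $[0,a)$, and for $x\geq0$
\begin{equation}\label{Nformula}
N(x)=\sum_{0\leq l\leq x}d_l\left\lfloor\frac{x-l}{a}\right\rfloor,\qquad N(x+a)=N(x)+S(\lfloor x\rfloor).
\end{equation}
We shall compare $aN$ with
\[
V(x)=\sum_{0\leq l\leq x}d_l\,(x-l).
\]
For each integer $L\geq0$, this function is affine with slope $S(L)$ on $[L,L+1]$, and $V(L)=S(0)+\dots+S(L-1)=LS(L)/n$. In other words, $V$ is the piecewise linear interpolant at the integers of the strictly convex function $xS(x)/n$. It follows that
\begin{equation}\label{VW}
V(x)\geq\frac{1}{n!}\prod_{i=0}^m(x+i)=\frac{1}{n!}\prod_{i=0}^m\sqrt{(x+i)(x+m-i)}\geq W(x).
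\end{equation}
For $x>0$, we have $V(x)=W(x)$ only when $n=2$ and $x$ is an integer. This pairing of the factors is the one used for hemispheres, see~\cite[(1.3)]{FS2}.

\subsection{The Neumann problem: Proof of Theorem~\ref{thmC}}
Write $\mu_k=x(x+m)$ with $x>0$. At most $k$ Neumann eigenvalues are strictly smaller than $\mu_k$. By Proposition~\ref{spectrum} and~\eqref{VW},
\[
ak\geq a\sum_{0\leq l<x}d_l\left\lceil\frac{x-l}{a}\right\rceil\geq V(x)\geq W(x)=\frac{\mu_k^{n/2}}{n!},
\]
and the last inequality is strict if $n\geq3$.\qed

\section{P\'olya inequalities for the Dirichlet problem}\label{sec3}

In the notation of Section~\ref{sec2}, inequality~\eqref{system} reads $G_l(a)\geq0$, where
\[
G_l(a)=\log\frac{W(a+l)}{aS(l)}.
\]

\begin{lemma}\label{mono}
The function $G_0$ is strictly increasing on $(0,\infty)$ and vanishes at $b_n$. We have $b_2=1$, and $b_n>1$ for $n\geq3$. If $0\leq l\leq m/2$, then $G_l$ increases strictly to infinity on $[1,\infty)$.
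\end{lemma}

\begin{proof}
The statements about $G_0$ and $b_n$ follow from $W(a)/a=a^{n/2-1}(a+m)^{n/2}/n!$ and from~\eqref{VW} at $x=1$. For $a\geq1$ and $l\leq m/2$ we have $a+l+m/2\leq na$, so
\[
G_l'(a)=\frac n2\left(\frac{1}{a+l}+\frac{1}{a+l+m}\right)-\frac1a>\frac{n}{a+l+m/2}-\frac1a\geq0.
\]
Finally, $G_l(a)\sim m\log a$ as $a\to\infty$.
\end{proof}

\subsection{$n\leq4$}
In these dimensions we can use the telescoping argument of~\cite[Section~6.3]{FS1}, now with a real step $a$.

\begin{proposition}\label{low}
If $2\leq n\leq4$ and $a\geq b_n$, then~\eqref{count} holds. It is strict if $a>b_n$.
\end{proposition}

\begin{proof}
As $a\geq1$, we have $N=0$ on $(0,a)$ and $N=1$ on $[a,a+1)$. The claim for $\nu<a+1$ thus follows from Lemma~\ref{mono}. By the second identity in~\eqref{Nformula} and induction, it is then enough to prove that
\begin{equation}\label{tele}
\frac1a\int_x^{x+a}W'(t)\,dt\geq S(x)\qquad\mbox{for }x\geq1.
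\end{equation}
For $n=2$ this reads $x+(a+1)/2\geq x+1$.

For $n=3$, equation~\eqref{bn} gives $a>1.1$. With $y=t+1\geq2$ we have $2W'(t)=y\sqrt{y^2-1}>y^2-0.54$, while $2S(x)=(x+\frac32)^2-\frac14$. Twice the difference between the two sides of~\eqref{tele} thus exceeds
\[
\left(x+1+\frac a2\right)^2+\frac{a^2}{12}-\left(x+\frac32\right)^2-0.29\geq(a-1)\left(x+\frac32\right)+\frac{a^2}{12}-0.29>0.
\]

For $n=4$, equation~\eqref{bn} gives $a>5/4$. Here $6W'(t)=y^3-\frac94y$ with $y=t+\frac32$. Let $c=x+2\geq3$ and $Y=x+\frac{a+3}{2}>c+\frac18$. Six times the left-hand side of~\eqref{tele} equals
\[
Y^3+\frac{a^2-9}{4}Y>Y^3-2Y>c^3+\frac38c^2-2c-\frac14>c^3-c=6S(x).\qedhere
\]
\end{proof}

\subsection{$n\geq5$}
We begin with the bound for the counting function mentioned in the Introduction.

\begin{lemma}\label{upper}
If $a\geq1$ and $x\geq0$, then
\[
aN(x+a)\leq U_a(x):=\left(a+\frac xn\right)S(x)=\frac{(x+1)\cdots(x+m)(x+na)}{n!}.
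\]
For fixed $x\geq0$, the quotient $W(x+a)/U_a(x)$ is increasing in $a\geq1$.
\end{lemma}

\begin{proof}
Let $L=\lfloor x\rfloor$. By~\eqref{Nformula},
\[
aN(x+a)\leq aS(L)+V(x)=U_a(L)+(x-L)S(L).
\]
The right-hand side is at most $U_a(x)$, because $U_a$ is convex on $[0,\infty)$ and
\[
U_a'(L)=\frac{S(L)}{n}\left(1+\sum_{i=1}^m\frac{L+na}{L+i}\right)\geq S(L).
\]
The logarithmic derivative of the quotient with respect to $a$ is larger than $n/(x+a+m/2)-n/(x+na)$, which is positive.
\end{proof}

The next lemma is a form of the classical variation diminishing property of the Cauchy kernel~\cite{K}. We say that a function has at most $k$ sign changes on an interval if the interval can be divided into $k+1$ consecutive, possibly degenerate, subintervals on which the function is alternately non-negative and non-positive, starting with either sign.

\begin{lemma}[Rule of signs]\label{signs}
Let $\sigma\neq0$ be a finite signed measure of total mass zero on $[u_0,u_1]$, and assume that $M(u)=\sigma([u_0,u])$ has at most $k$ sign changes. Then
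\[
F(x)=\int\log(x+u)\,d\sigma(u)
\]
has at most $k$ zeros in $(-u_0,\infty)$, counted with multiplicity. If also $\int u\,d\sigma(u)=0$, it has at most $k-1$.
\end{lemma}

\begin{proof}
Integration by parts gives $F(x)=-\int M(u)(x+u)^{-1}du$ and $\int u\,d\sigma=-\int M\,du$. At a zero $x_i$ of $F$ of multiplicity at least $e$, the function $M$ is therefore orthogonal to $(x_i+u)^{-j}$ for $1\leq j\leq e$. Let $Q$ be a polynomial of degree $k$ with $QM\geq0$ almost everywhere, its roots being the division points. If $x_1,\dots,x_{k+1}$ are zeros of $F$, repeated according to multiplicity, a partial fraction decomposition yields
\[
\int_{u_0}^{u_1}\frac{Q(u)M(u)}{\prod_i(x_i+u)}\,du=0.
\]
This forces $M=0$ almost everywhere, a contradiction. With only $k$ zeros the decomposition also has a constant term, and the same argument applies when $\int M\,du=0$.
\end{proof}

We shall compare $W$ and $U$ at the point
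\[
x_n=2\quad(5\leq n\leq16),\qquad x_n=b_n\quad(n\geq17).
\]
The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{tech}
Let $n\geq5$ and $b=b_n$.
\begin{enumerate}[{\rm 1)}]
\item If $n\geq17$ then $0.12\,m<b<m/5$. If $17\leq n\leq110$ then $b>(n+7.6)/8$.
\item $W(x_n+b)>U_b(x_n)$.
\item $G_1(b)>0$ if $n\leq15$, and $G_1(b)<0$ if $n\geq16$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{high}
If $n\geq5$ and $a\geq b_n$, then $aN(x+a)<W(x+a)$ for all $x\geq\min\{a,x_n\}$.
\end{proposition}

\begin{proof}
Let $b=b_n$, so that $1<b<b+m<nb$. For $x>-1$ consider
\[
F(x)=\log\frac{W(x+b)}{U_b(x)}=\frac n2\log(x+b)+\frac n2\log(x+b+m)-\sum_{i=1}^m\log(x+i)-\log(x+nb).
\]
This is the function in Lemma~\ref{signs} for the combination of Dirac masses
\[
\sigma=\frac n2\,\delta_b+\frac n2\,\delta_{b+m}-\sum_{i=1}^m\delta_i-\delta_{nb}
\]
on $[1,nb]$. Both the mass and the first moment of $\sigma$ vanish. The function $M$ is negative on $[1,b)$, non-increasing on $[b,b+m)$, and equal to one on $[b+m,nb)$. It thus has at most three sign changes, and $F$ has at most two zeros in $(-1,\infty)$.

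Now $F(x)\to+\infty$ as $x\downarrow-1$, $F(0)=G_0(b)=0$, and $F(x_n)>0$ by Lemma~\ref{tech}~2). Hence $F$ already has two zeros in $(-1,x_n)$, counted with multiplicity, and must be positive on $[x_n,\infty)$. By Lemma~\ref{upper},
\[
aN(x+a)\leq U_a(x)<W(x+a)\qquad\mbox{for all }a\geq b\mbox{ and }x\geq x_n.
\]

It remains to consider $a\leq x<x_n$, which is possible only if $x_n=2$. Then $1<a\leq x<2$, so $N(x+a)=N(x)+S(1)=n+1$. Since $W(a)\geq a$,
\[
W(x+a)\geq W(2a)=\left(\frac{2(2a+m)}{a+m}\right)^{n/2}W(a)\geq\left(2+\frac2n\right)^{n/2}a\geq\frac32\,2^{n/2}a>(n+1)a.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
By~\eqref{Nformula} we have $N(a+l)\geq S(l)$, so (i) implies (ii). By Lemma~\ref{mono}, the inequality with $l=0$ means that $a\geq b_n\geq1$, and the positive solutions of the system form an interval $[a_n,\infty)$. Hence (ii) and (iii) are equivalent.

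Assume (ii), so that $a\geq b_n$. If $n\leq4$, Proposition~\ref{low} gives (i) and shows that $a_n=b_n$. Let $n\geq5$. By Proposition~\ref{high}, we only have to verify~\eqref{count} at $\nu=x+a$ with $0\leq x<\min\{a,x_n\}$. For such $x$ we have $N(x+a)=S(\lfloor x\rfloor)$. As $W$ is increasing, (i) thus follows from
\begin{equation}\label{reduced}
G_l(a)\geq0\qquad\mbox{for all integers }0\leq l<x_n.
\end{equation}
If $n\leq15$, these are the inequalities with $l=0,1$. They hold for every $a\geq b_n$ by Lemmas~\ref{mono} and~\ref{tech}~3), which proves (i) and $a_n=b_n$. If $n\geq16$, all $l$ in~\eqref{reduced} satisfy $l\leq m/5$, by Lemma~\ref{tech}~1) when $n\geq17$, and so~\eqref{reduced} is part of (ii). In this case $G_1(b_n)<0$, and therefore $a_n>b_n$.

If $a>a_n$ then~\eqref{reduced} is strict by Lemma~\ref{mono}, and Propositions~\ref{low} and~\ref{high} show that~\eqref{count} is strict. If $a=a_n$ then $G_l(a)=0$ for some $l$, and $aS(l)\leq aN(a+l)\leq W(a+l)=aS(l)$ gives $\lambda_k=P_k$ for $k=S(l)$.\qed

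\begin{remark}\label{equality}
For $n\geq16$ and $a=a_n$, the proof also shows that $\lambda_k=P_k$ is possible only if $k=S(l)$ for an integer $l\leq m/5$ with $G_l(a_n)=0$.
\end{remark}

\section{Large dimensions: Proof of Theorem~\ref{thmB}}\label{sec4}

\subsection{The limiting problem}
For $y>0$ let
\[
\gamma(y)=\sqrt{y(1+y)},\qquad K(y)=\frac{\gamma(y)}{\gamma'(y)}=\frac{2y(1+y)}{1+2y}.
\]
Both functions are increasing. The definitions~\eqref{HIf} may be written as
\begin{equation}\label{Igamma}
\log I(s)=\int_0^1\log(s+u)\,du,\qquad\gamma(s+f(s))=I(s),
\end{equation}
and in particular $s+f(s)$ is positive and increasing.

\begin{lemma}\label{fmax}
The function $f$ attains its maximum $\alpha$ over $[0,\infty)$ at a single point $\beta$, and $f''(\beta)<0$. Furthermore, $0.02<\beta<0.022$, $0.124<\alpha<0.127$ and $K(\alpha+\beta)=1/\log(1+1/\beta)$.
\end{lemma}

\begin{proof}
We have $f(0.02)=0.124037\ldots$, $f(0.021)=0.124039\ldots$ and $f(0.022)=0.124037\ldots$. Hence $f$ has a local maximum $\alpha>0.124$ at some $\beta\in(0.02,0.022)$. Since $s+f(s)$ is increasing, $\alpha<f(0.022)+0.002<0.127$.

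By~\eqref{Igamma}, the function $F(s)=\log\gamma(s+\alpha)-\log I(s)$ is the product of $\alpha-f(s)$ and a smooth positive function on $(0,\infty)$. It is also of the form in Lemma~\ref{signs}, with $\sigma$ equal to $\frac12\delta_\alpha+\frac12\delta_{\alpha+1}$ minus Lebesgue measure on $[0,1]$. Here $M$ is non-positive on $[0,\alpha)$ and non-increasing on $[\alpha,\alpha+1)$, so it has at most two sign changes. The zero of $\alpha-f$ at $\beta$ is therefore exactly double, and there is no other in $(0,\infty)$. Together with $f(0)<0.121$, this proves the first statement. The last identity follows by differentiating~\eqref{Igamma} at $\beta$.
\end{proof}

\begin{lemma}\label{Glemma}
Let $a>0$, let $l\geq0$ be an integer, and set $s=(l+\frac12)/m$ and $y=(a+l)/m$. Then
\begin{equation}\label{G}
G_l(a)=\frac{a-\frac12-mf(s)}{K(z)}-\log\frac{na}{m\gamma(y)}-\varepsilon_l,\qquad0<\varepsilon_l<\frac{1}{24l+12},
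\end{equation}
for some $z$ between $y$ and $s+f(s)$.
\end{lemma}

\begin{proof}
For $v\geq1$,
\[
0<\log v-\int_{v-1/2}^{v+1/2}\log u\,du=-\int_0^{1/2}\log\left(1-\frac{u^2}{v^2}\right)du<\frac{1}{24(v^2-\frac14)}.
\]
Summing over $v=l+1,\dots,l+m$ gives $\log(m!\,S(l))=m\log(mI(s))+\varepsilon_l$, with $\varepsilon_l$ as stated. Since $n!\,W(a+l)=(m\gamma(y))^n$, we obtain
\[
G_l(a)=m\log\frac{\gamma(y)}{\gamma(s+f(s))}-\log\frac{na}{m\gamma(y)}-\varepsilon_l.
\]
Now apply the mean value theorem to $\log\gamma$, noting that $m(y-s)=a-\frac12$.
\end{proof}

\subsection{The bounds~\eqref{explicit}}
For $3\leq n\leq15$, the upper bound follows from $a_n=b_n$ and the values in Appendix~\ref{appsmall}. Let $n\geq16$, $a=\alpha n+\log n$ and $l\leq m/5$. The numerator in~\eqref{G} exceeds $\log n-0.376>0$. Hence
\[
z\leq y\leq\frac{0.127n+\log n}{n-1}+\frac15<0.521,
\]
and $K(z)<0.78$. As $m\gamma(y)>a$, we get
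\[
G_l(a)>\frac{\log n-0.376}{0.78}-\log n-\frac1{12}>0.
\]
This holds for all $l\leq m/5$, so $a_n<a$.

For $n\leq110$ we have $a_n\geq b_n>0.127n$, by Appendix~\ref{appsmall} and Lemma~\ref{tech}~1). Let $n>110$ and $a=\alpha n$, and choose $l$ with $\beta\leq s<\beta+1/m$. Then $s+f(s)\geq\alpha+\beta$, so the numerator in~\eqref{G} is smaller than $\alpha+\frac12<0.627$. Also $\alpha<y<1/5$, which gives $l<m/5$, $\gamma(y)<1/2$ and $K(z)>K(0.124)>0.22$. Therefore
\[
G_l(\alpha n)<\frac{0.627}{0.22}-\log(2\alpha n)<2.85-\log27<0,
\]
and $a_n>\alpha n$.

\subsection{The asymptotic expansion}
Let
\[
R_n=a_n-\alpha n-\kappa\log n-\eta=a_n-\frac12-\alpha m-\kappa\log\frac{\alpha n}{I(\beta)}.
\]
We apply Lemma~\ref{Glemma} with $a=a_n$ and $0\leq l\leq m/5$, and put $\zeta=|s-\beta|+n^{-1}\log n$. All the estimates below are uniform in $l$. By Lemma~\ref{fmax} and compactness, there are constants $c,C>0$ such that
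\[
c(s-\beta)^2\leq\alpha-f(s)\leq C(s-\beta)^2\qquad\mbox{for }0\leq s\leq1.
\]
From this and~\eqref{explicit}, both $y$ and $z$ equal $\alpha+\beta+\bo(\zeta)$, and they stay in a compact subset of $(0,\infty)$. Considering separately $s<\beta/2$ and $s\geq\beta/2$, we also see that $\varepsilon_l=\bo(\zeta)$. Since $K(\alpha+\beta)=\kappa$ and $\gamma(\alpha+\beta)=I(\beta)$, formula~\eqref{G} becomes
\begin{equation}\label{Gasym}
K(z)\,G_l(a_n)=R_n+m(\alpha-f(s))+\bo(\zeta\log n).
\end{equation}
The left-hand side is non-negative for every $l\leq m/5$. Choosing $l$ with $|s-\beta|\leq1/m$ gives $R_n\geq-\bo(n^{-1}\log^2n)$.

Now take any $l\leq m/5$ with $G_l(a_n)=0$; there is at least one. For this $l$, \eqref{Gasym} yields
\[
R_n+cm(s-\beta)^2\leq\bo\big(|s-\beta|\log n+n^{-1}\log^2n\big).
\]
Together with the lower bound for $R_n$, this gives first $|s-\beta|=\bo(n^{-1}\log n)$ and then $R_n=\bo(n^{-1}\log^2n)$. In particular $l=\beta n+\bo(\log n)$, and Stirling's formula gives $\log S(l)=H(\beta)n+\bo(\log n)$. By Remark~\ref{equality}, this completes the proof of Theorem~\ref{thmB}.\qed

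\section{A two-term asymptotic formula for all angles}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Write $\{\cdot\}$ for the fractional part. By~\eqref{Nformula},
\begin{equation}\label{frac}
aN(\nu)=V(\nu)-a\sum_{0\leq l\leq\nu}d_l\left\{\frac{\nu-l}{a}\right\}.
\end{equation}
The error of linear interpolation gives $V(\nu)=\nu S(\nu)/n+\bo(\nu^{n-2})=W(\nu)+\bo(\nu^{n-2})$. The numbers $d_l$ in the sum are non-decreasing in $l$ and of size $\bo(\nu^{n-2})$, and they add up to $\nu^{n-1}/(n-1)!+\bo(\nu^{n-2})$.

Let $a=p/q$. The fractional parts in~\eqref{frac} have period $p$ in $l$, and over one period they take the values $(i+\{q\nu\})/p$, $i=0,\dots,p-1$. After subtraction of their mean $(p-1+2\{q\nu\})/(2p)$, their partial sums are bounded by $p$. Summation by parts then yields
\begin{equation}\label{Nasym}
n!\,aN(\nu)=[\nu(\nu+m)]^{n/2}-\frac n2\,\frac{p-1+2\{q\nu\}}{q}\,\nu^{n-1}+\bo(\nu^{n-2}).
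\end{equation}
Let $\lambda_k=\nu(\nu+m)$. Then $q\nu$ is an integer and $k=(1-\tau_k)N(\nu-0)+\tau_kN(\nu)$. With $c_k=(p+1-2\tau_k)/q$, formula~\eqref{Nasym} and its limit from the left give
\[
P_k^{n/2}=n!\,ak=\lambda_k^{n/2}\left(1-\frac{nc_k}{2\nu}+\bo(\nu^{-2})\right).
\]
Hence $P_k=\lambda_k-c_k\nu+\bo(1)$ and $\nu=\sqrt{P_k}+\bo(1)$, which is the Dirichlet formula.

If $a$ is irrational, the sequence $l/a$ is equidistributed modulo one. The first $L$ fractional parts in~\eqref{frac} thus add up to $L/2+\so(L)$, uniformly in $\nu$. We obtain~\eqref{Nasym} with $a$ in place of $(p-1+2\{q\nu\})/q$ and with remainder $\so(\nu^{n-1})$, and conclude as before.

In both cases, Proposition~\ref{spectrum} shows that $\mu_{k-1}=(\nu-a)(\nu-a+m)=\lambda_k-2a\sqrt{P_k}+\bo(1)$, which gives the Neumann formulas.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corE}]
If $\theta\notin\{\pi,2\pi\}$, then either $a$ is irrational or $a=p/q$ in lowest terms with $p\geq2$. The coefficient of $\sqrt{P_k}$ in the Dirichlet formula is then bounded below by a positive constant, so $\lambda_k>P_k$ for large $k$.

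If $a=1/q$ with $q\in\{1,2\}$, then~\eqref{frac} gives $aN(\nu)=V(\nu)$ whenever $q\nu\in\N$. By~\eqref{VW}, inequality~\eqref{count} fails at all these points, except when $n=2$ and $\nu$ is an integer. This gives infinitely many failures unless $n=2$ and $\theta=\pi$, and in that case there are none by Theorem~\ref{thmA}.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{tech}}\label{app}

Define
\[
\rho_1(a)=\frac{W(a+1)}{n\,W(a)},\qquad\rho_2(a)=\frac{W(a+2)}{\binom{n+1}{2}\left(1+\frac{2}{na}\right)W(a)}.
\]
At $b=b_n$ we have $W(b)=b$, so that $\log\rho_1(b)=G_1(b)$ and $\rho_2(b)=W(2+b)/U_b(2)$. Both functions are decreasing in $a$. This is clear for $\rho_1$, while
\[
(\log\rho_2)'(a)<-\frac{n}{a(a+2)}+\frac{2}{a(na+2)}<0.
\]

\subsection{$n\leq16$}\label{appsmall}
From~\eqref{bn} we find $1.150<b_3<1.151$ and $1.298<b_4<1.299$. For $5\leq n\leq16$, Table~\ref{tab1} lists numbers $A_n$ with $A_n-0.001<b_n<A_n$, together with lower bounds for $\rho_1(A_n)$ and $\rho_2(A_n)$. After squaring, each of these assertions is an inequality between explicit rational numbers.

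\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
$n$&$A_n$&$\rho_1(A_n)>$&$\rho_2(A_n)>$&$n$&$A_n$&$\rho_1(A_n)>$&$\rho_2(A_n)>$\\
\hline
5&1.445&1.135&1.001&11&2.280&1.033&1.027\\
6&1.588&1.102&1.005&12&2.416&1.024&1.029\\
7&1.729&1.080&1.010&13&2.550&1.017&1.031\\
8&1.869&1.064&1.014&14&2.684&1.010&1.032\\
9&2.007&1.052&1.019&15&2.817&1.003&1.033\\
10&2.144&1.042&1.024&16&2.950&--&1.032\\
\hline
\end{tabular}
\vspace*{3mm}
\caption{Values of $b_n$, rounded up, and bounds for $\rho_1$ and $\rho_2$.}\label{tab1}
\end{table}

Since $\rho_i(b_n)>\rho_i(A_n)$, the table proves part 2) for $n\leq16$ and part 3) for $n\leq15$. For $n=16$ we have $\rho_1(b_{16})<\rho_1(2.949)=(1.4137\ldots)^8/16<1$.

\subsection{$n\geq17$: part 1)}
We use Stirling's formula in the form
\[
\log\Gamma(v+1)=v\log v-v+\tfrac12\log(2\pi v)+\delta(v),
\]
where $\delta$ is positive and decreasing on $(0,\infty)$ by Binet's integral representation. It gives
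\begin{equation}\label{G0}
G_0(tm)=m\left(1+\frac12\log\big(t(1+t)\big)\right)-\frac12\log\frac{2\pi mt}{1+t}-\log(m+1)-\delta(m).
\end{equation}
For $t\geq0.12$ and $m\geq15$ we have $2\pi mt/(1+t)>e$. The three subtracted terms are then positive, and their quotients by $m$ are decreasing in $m$. As $0.12\cdot1.12<e^{-2}$, it follows that $G_0(0.12m)<0$. It also follows that $G_0(m/5)/m$ increases with $m\geq15$, and at $m=15$ it is positive because $b_{16}<3$. Hence $0.12m<b_n<m/5$.

For the remaining bound, regard $n$ as a real variable and consider
\[
h(n)=G_0\left(\frac{n+7.6}{8}\right)=\frac{n-2}{2}\log\frac{n+7.6}{8}+\frac n2\log\frac{9n-0.4}{8}-\log\Gamma(n+1).
\]
For $n\geq17$,
\begin{align*}
h''(n)&=\frac{n+17.2}{2(n+7.6)^2}+\frac{n-4/45}{2(n-2/45)^2}-\sum_{i\geq1}\frac{1}{(n+i)^2}\\
&>\frac{1}{2(n+0.8)}+\frac{1}{2(n+0.2)}-\frac{1}{n+0.5}>0.
\end{align*}
Since $h(17)=-0.019\ldots$ and $h(110)=-0.19\ldots$, the convex function $h$ is negative on $[17,110]$. Thus $b_n>(n+7.6)/8$ in this range.

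\subsection{$n\geq17$: part 2)}
Write $b=b_n=tm$. We have to prove that
\[
E:=\log\frac{W(2b)}{U_b(b)}=\frac{m+1}{2}\log\frac{2(1+2t)}{1+t}-\log S(b)-\log\frac{m+2}{m+1}
\]
is positive. By Stirling's formula,
\[
\log S(b)=mH(t)-\frac12\log\frac{2\pi mt}{1+t}+\delta(b+m)-\delta(b)-\delta(m).
\]
We add to $E$ one half of the right-hand side of~\eqref{G0}, which vanishes for this $t$. This gives
\[
E=m\chi(t)+\xi(t)-\frac14\log\frac{(m+2)^4}{m(m+1)^2}+\delta(b)+\frac12\delta(m)-\delta(b+m),
\]
where
\[
\chi(t)=\frac12+\frac14\log\frac{4t(1+2t)^2}{1+t}-H(t),\qquad\xi(t)=\frac14\log\frac{8\pi t(1+2t)^2}{(1+t)^3}.
\]
The terms involving $\delta$ have a positive sum, and $(m+2)^4\leq m(m+1)^2(m+7)$ for $m\geq12$. Hence
\begin{equation}\label{E}
E>m\chi(t)+\xi(t)-\tfrac14\log(m+7).
\end{equation}
The function $\xi$ is increasing. The function $\chi$ is concave on $(0,1/4]$, since there
\[
\chi''(t)=\left(\frac{1}{t(1+t)}-\frac{1}{4t^2}\right)+\left(\frac{1}{4(1+t)^2}-\frac{2}{(1+2t)^2}\right)<0.
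\]
By part 1) we have $t_0<t<1/5$, with $t_0$ as in Table~\ref{tab2}. As $\chi(1/5)>0.026$, the lower bounds listed for $\chi(t_0)$ and $\xi(t_0)$ also hold for $\chi(t)$ and $\xi(t)$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
range of $m$&$t_0$&$\chi(t_0)>$&$\xi(t_0)>$&$E>$\\
\hline
$16\leq m\leq25$&$1/6$&0.0254&0.386&0.008\\
$26\leq m\leq60$&$1/7$&0.0217&0.345&0.03\\
$m\geq61$&$0.12$&0.0143&0.298&0.11\\
\hline
\end{tabular}
\vspace*{3mm}
\caption{Lower bounds for the terms in~\eqref{E}.}\label{tab2}
\end{table}

With these bounds inserted, the right-hand side of~\eqref{E} is increasing in $m$ on each range, because $1/(4m+28)\leq1/92<0.0143$. Evaluating it at the smallest $m$ of the range gives the last column, and so $E>0$.

\subsection{$n\geq17$: part 3)}
If $n\geq110$, then $b>0.12m$ gives
\[
G_1(b)<\frac n2\left(\frac1b+\frac{1}{b+m}\right)-\log n<\frac{55}{109}\left(\frac{1}{0.12}+\frac{1}{1.12}\right)-\log110<4.66-4.70<0.
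\]
If $17\leq n\leq110$, then part 1) and the monotonicity of $\rho_1$ give $G_1(b)<g(n)$, where
\[
g(n)=\frac n2\log\left(1+\frac{8}{n+7.6}\right)+\frac n2\log\left(1+\frac{8}{9n-0.4}\right)-\log n.
\]
We differentiate and use the trapezoidal bound $\log(1+8/v)\leq4/v+4/(v+8)$. For $n\geq17$ this yields
\[
n\,g'(n)\leq\frac{46.4\,n}{(n+7.6)(n+15.6)}+\frac{14.4\,n}{(9n-0.4)(9n+7.6)}-1<0.984+0.011-1<0,
\]
as both fractions are decreasing in this range. Thus $g(n)\leq g(17)=-0.005\ldots<0$, and the lemma is proved.\qed

\begin{thebibliography}{BLPS}

\bibitem[BB]{BB} P. B\'erard and G. Besson, Spectres et groupes cristallographiques II: domaines sph\'eriques, \emph{Ann. Inst. Fourier} \textbf{30} (1980), 237--248.

\bibitem[BLPS]{BLPS} D. Buoso, P. Luzzini, L. Provenzano and J. Stubbe, Semiclassical estimates for eigenvalue means of Laplacians on spheres, \emph{J. Geom. Anal.} \textbf{33} (2023); arXiv:2205.14537.

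\bibitem[D]{D} J. S. Dowker, Sphere R\'enyi entropies, arXiv:1212.2098 (2012).

\bibitem[FMS]{FMS} P. Freitas, J. Mao and I. Salavessa, P\'olya-type inequalities on spheres and hemispheres, \emph{Ann. Inst. Fourier} \textbf{75} (2025), 979--1051.

\bibitem[FS1]{FS1} P. Freitas and I. Salavessa, Spherical $n$-lunes: billiards and eigenvalues, arXiv:2608.09557 (2026).

\bibitem[FS2]{FS2} P. Freitas and I. Salavessa, Critical radii for P\'olya's conjecture on spherical geodesic balls, arXiv:2612.49309 (2026).

\bibitem[FW]{FW} P. Freitas and R. Wang, P\'olya's conjecture on $\mathbb{S}^1\times\R$, arXiv:2506.04341 (2025).

\bibitem[G]{G} D. Gromes, \"Uber die asymptotische Verteilung der Eigenwerte des Laplace-Operators f\"ur Gebiete auf der Kugeloberfl\"ache, \emph{Math. Z.} \textbf{94} (1966), 110--121.

\bibitem[K]{K} S. Karlin, \emph{Total Positivity, Vol. I}, Stanford University Press, 1968.

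\bibitem[P1]{P1} G. P\'olya, \emph{Mathematics and Plausible Reasoning, Vol. II: Patterns of Plausible Inference}, Princeton University Press, 1954.

\bibitem[P2]{P2} G. P\'olya, On the eigenvalues of vibrating membranes, \emph{Proc. London Math. Soc.} (3) \textbf{11} (1961), 419--433.

\end{thebibliography}

\end{document}
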